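\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\title[Finitely many Stein fillings]
{Every cusp singularity link admits only finitely many Stein fillings up to homotopy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

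\begin{abstract}
We classify up to diffeomorphism the negative definite Stein fillings of the link of an arbitrary cusp singularity. They form a finite list, which is a cyclic analogue of Lisca's list for lens spaces. We also show that every other Stein filling has vanishing first Chern class, finite abelian fundamental group, and the Betti numbers required of a Milnor fiber. It follows that every cusp link has finitely many Stein fillings up to homotopy equivalence, which answers a question of Kasuya and Oba for cusps. The classification is complete up to diffeomorphism for cusps that violate Wahl's smoothability bound, and up to homeomorphism for the unimodal singularities $T_{pqr}$.
\end{abstract}

\maketitle

\section{Introduction}

The link of a normal surface singularity carries a canonical contact structure, and one would like to know how its fillings are related to the resolutions and smoothings of the singularity. A \textit{Stein filling} of a contact $3$-manifold $(M,\xi)$ is a compact Stein domain whose boundary, with its field of complex tangencies, is $(M,\xi)$. Every Stein filling is a minimal strong symplectic filling. Ohta and Ono classified the minimal strong fillings for simple singularities \cite{OO05} and for simple elliptic singularities \cite{OO03}, and Lisca \cite{Lisca} did so for cyclic quotient singularities.

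The next class in Arnol'd's list consists of cusp singularities, and these behave differently. Kasuya and Oba \cite{KO} proved that every cusp link has infinitely many minimal strong fillings, with unbounded $b_2^+$. In particular, a cusp link has no symplectic cap containing a symplectic sphere of non-negative square, so the usual method of classification does not apply. The fillings of \cite{KO} are not Stein. Baykur, N\'emethi and Plamenevskaya \cite{BNP} found cusp links with arbitrarily many Stein fillings, including some that are neither resolutions nor Milnor fibers. Kasuya and Oba therefore asked whether the link of some cusp, or of one of the $14$ exceptional unimodal singularities, has infinitely many Stein fillings up to homotopy equivalence \cite[Question~1.1]{KO}.

The purpose of this paper is to describe the Stein fillings of all cusp links. A cusp is determined by its dual cycle $\bd=(d_1,\dots,d_\ell)$. We call $\bn=(n_1,\dots,n_\ell)$ a \textit{null cycle} if it is obtained from a cycle $(2,\dots,2)$ by blow-ups. To each null cycle with $n_j\le d_j$ we associate a $4$-manifold $X_\bn$, which is a disk bundle over $T^2$ with $\sum(d_j-n_j)$ two-handles attached. We prove that the Stein fillings with $b_1\neq0$ are exactly the manifolds $X_\bn$. Every other Stein filling has $c_1=0$, a finite abelian fundamental group of bounded order, and
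\[
(b_2^+,b_2^0,b_2^-)=(1,\,1,\,9+\ell^*-\ell),\qquad\text{where }\ \ell^*=\textstyle\sum(d_j-2).
\]
So the question of Kasuya and Oba has a negative answer for every cusp. Wahl \cite{Wahl} showed that a smoothable cusp satisfies $\ell\le\ell^*+9$. If this inequality fails, the $X_\bn$ are all the Stein fillings. For the hypersurface cusps $T_{pqr}$, every Stein filling is either diffeomorphic to one of at most ten manifolds $X_\bn$ (Table~\ref{table}) or homeomorphic to the Milnor fiber.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
Singularity & Dual cycle $\bd$ & Null cycles, up to permutation\\
\hline
$T_{2,3,r}$ & $(r-4)$ & $(2)$\\
$T_{2,q,r}$, $\;q,r\ge4$ & $(q-2,r-2)$ & $(2,2),\ (1,4)$\\
$T_{p,q,r}$, $\;p,q,r\ge3$ & $(p-1,q-1,r-1)$ & $(2,2,2),\ (1,3,3),\ (1,2,5)$\\
\hline
\end{tabular}
\medskip
\caption{Unimodal cusps and null cycles of the same length}
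\label{table}
\end{table}

Most of the work concerns a filling $X$ with $b_1=1$. We glue its infinite cyclic cover into a toric surface with infinitely many boundary curves. The resulting non-compact almost complex manifold contains holomorphic spheres of square zero, and the difficulty is that they can escape to infinity. Since the Liouville field of a Stein domain is gradient-like, the Liouville form can be multiplied by an exponentially decaying weight while its differential remains symplectic. Together with a convexity argument, this shows that every component of a limit of the spheres is compact. These components descend to exceptional spheres, and removing them turns $X$ into a filling of a simple elliptic link, to which \cite{OO03} applies. For a filling with $b_1=0$, one Legendrian surgery reduces the computation of the Betti numbers to theorems of Baldwin \cite{Baldwin} and Lin \cite{Lin}.

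Let us mention the closest earlier work. Golla and Lisca \cite{GL} and Li, Mak and Min \cite{LMM} proved finiteness results for contact torus bundles that bound a concave cycle of spheres, a class that contains no cusp link. For cusps whose resolution cycle is anticanonical in a rational surface, \cite{LMM} gives bounds on the Betti numbers of Stein fillings. Li and Mak \cite[Speculation~5.11]{LM} suggested that non-smoothable cusps have only negative definite Stein fillings; we confirm this when $\ell>\ell^*+9$. The idea of encoding a filling by exceptional spheres that meet a dual configuration is Lisca's \cite{Lisca}. The use of finite covers to bound the fundamental group of a Stein filling follows Sivek and Van Horn-Morris \cite{SV}.

We do not determine the diffeomorphism types of the fillings with $b_1=0$, and we do not treat the $14$ exceptional singularities. In particular, the following remains open.

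\begin{question}
Is every Stein filling of a cusp link with $b_1=0$ diffeomorphic to a Milnor fiber?
\end{question}

Section~\ref{links} reviews cusp links and constructs the manifolds $X_\bn$. Sections~\ref{one} and~\ref{zero} deal with the fillings with $b_1=1$ and $b_1=0$, respectively. In Section~\ref{section: main} we combine them into the main theorem, Theorem~\ref{main}, and derive its corollaries.

\section{Cusp singularity links and null cycles}\label{links}

\subsection{The link and the dual cycle}
For the facts in this and the next subsection, see \cite{Hirzebruch,Karras,Looijenga}. Let $L\subset\R^2$ be a lattice of covolume one preserved by $A=\mathrm{diag}(\mu,\mu^{-1})$, where $\mu>1$. Put $\T=\C^2/L$, with coordinates $z_a=x_a+iy_a$, and
\[
u=y_1y_2,\qquad \T_+=\{y_1,y_2>0\},\qquad \lambda=\frac{dx_1}{y_1}+\frac{dx_2}{y_2}.
\]
Adding a point at $u=\infty$ to $\T_+/A$ gives a cusp singularity, and every cusp arises in this way. Its link is the hypersurface $M=\{u=1\}\subset\T_+/A$ with $\xi=\ker\lambda$. The Liouville field of $\lambda$ is $Z=-y_1\partial_{y_1}-y_2\partial_{y_2}$. Thus $(\T_+/A,\lambda)$ is the symplectization of $(M,\xi)$, and $u$ decreases toward the convex end.

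The manifold $M$ is a torus bundle, with $\pi_1(M)=L\rtimes_A\Z$ and $H_1(M)=\Z\oplus L/(A-1)L$. A Stein filling $X$ has no handles of index greater than two, so $\pi_1(M)\to\pi_1(X)$ is onto and $b_1(X)\le1$.

Let $w_j$ $(j\in\Z)$ be the lattice points on the boundary of the convex hull of $L\cap\{y_1>0>y_2\}$, numbered counterclockwise. There are integers $\ell\ge1$ and $d_j\ge2$ with
\[
\det(w_j,w_{j+1})=1,\qquad w_{j-1}+w_{j+1}=d_jw_j,\qquad Aw_j=w_{j+\ell}.
\]

\begin{definition}[dual cycle]
The cyclic sequence $\bd=(d_1,\dots,d_\ell)$ is the \textit{dual cycle} of the cusp. We put $\ell^*=\sum_{j=1}^\ell(d_j-2)\ge1$.
\end{definition}

The exceptional cycle of the minimal resolution is anticanonical. It has $\ell^*$ components and self-intersection $-\ell$. The cusp is a hypersurface singularity if and only if $\ell\le3$.

\subsection{A toric surface}\label{toric}
Let $\overline\T\supset\T$ be the smooth toric surface whose two-dimensional cones are spanned by $w_j,w_{j+1}$ and by $-w_j,-w_{j+1}$, for $j\in\Z$. Its boundary consists of two infinite chains of spheres $D_j$ and $D_j'$, of square $-d_j$. They are approached as $y\to\infty$ in the directions $w_j$ and $-w_j$, respectively. Put
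\[
h_j(y)=\det(w_j,y),\qquad \chi_j=\exp\big(2\pi i\det(w_j,z)\big),
\]
so that $|\chi_j|=e^{-2\pi h_j}$. Each $\chi_j$ is a holomorphic map $\overline\T\to\C P^1$, and
\[
\chi_j^{-1}(0)=\bigcup_{i>j}D_i\cup\bigcup_{i<j}D_i',\qquad
\chi_j^{-1}(\infty)=\bigcup_{i<j}D_i\cup\bigcup_{i>j}D_i'.
\]
Its other level sets are spheres of square zero that meet each of $D_j$ and $D_j'$ once. On $\T_+$ we have $h_j\ge2\sqrt{|u(w_j)|\,u}$, and $u(w_j)\ne0$ is periodic in $j$. Interchanging $z_1$ and $z_2$ interchanges the roles of the two chains.

For a cyclic sequence $\bn$, let $P_\bn$ be the cyclic plumbing of disk bundles over spheres with Euler numbers $-n_j$, all intersections being positive. (For $\ell=1$ it is a self-plumbing.) The map $A$ generates a free and proper action on $\{y_1>0\}\cup\bigcup D_j$. For each $t\in\R$, the quotient of $\{y_1>0,\ u\le t\}\cup\bigcup D_j$ is $P_\bd$. In particular, $M=-\partial P_\bd$.

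\subsection{Linear contact structures}
Let $B_k$ be the disk bundle over $T^2$ with Euler number $-k<0$. It is the minimal resolution of a simple elliptic singularity, and its boundary is a parabolic torus bundle.

A contact structure on a torus bundle is \textit{linear} if its lift to $T^2\times\R$ is the kernel of a form $p_1(t)\,dx_1+p_2(t)\,dx_2$. The canonical structures on $M$ and $\partial B_k$ are linear. The direction of $p(t)$ sweeps out an open quadrant in the first case and an open half-plane in the second.

\begin{lemma}\label{linear}
A strongly fillable positive linear contact structure on $M$ or on $\partial B_k$ is contactomorphic to the canonical one.
\end{lemma}

\begin{proof}
The direction of $p(t)$ turns monotonically, and it is equivariant under a lift of the monodromy to the universal cover of the circle of directions. If this lift has fixed points, then $p$ sweeps out the same arc as for the canonical structure, up to sign. The two structures then differ by a reparametrization of $t$. Any other possible lift advances some direction by more than $2\pi$. The structure then has Giroux torsion, so it is not strongly fillable by \cite{Gay}.
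\end{proof}

\subsection{Null cycles}
\begin{definition}[null cycle]
A cyclic sequence of integers $\bn=(n_1,\dots,n_\ell)$ is a \textit{null cycle} if there are positive numbers $a_j$, $j\in\Z/\ell$, with $a_{j-1}+a_{j+1}=n_ja_j$. We write $\bn\le\bd$ if $n_j\le d_j$ for all $j$.
\end{definition}

The entries of a null cycle are positive, so only finitely many null cycles satisfy $\bn\le\bd$. If the $a_j$ are not all equal, a largest $a_j$ with a smaller neighbor has $n_j=1$. Deleting this entry and subtracting one on each side gives a shorter null cycle. Hence the null cycles are exactly the blow-ups of the cycles $(2,\dots,2)$, and $\bn$ blows down to the one of length $k=\sum(3-n_j)$. It follows that $-\partial P_\bn\cong\partial B_k$; see \cite{Neumann}.

Every diffeomorphism of $\partial B_k$ is isotopic to one that preserves the circle fibration \cite{Waldhausen}, and therefore extends over $B_k$. So the union $B_k\cup P_\bn$, with its cycle of spheres, does not depend on the gluing.

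\begin{definition}[the manifold $X_\bn$]
Let $\bn\le\bd$ be a null cycle. Blow up $B_k\cup P_\bn$ at $d_j-n_j$ distinct non-nodal points of the $j$-th sphere, for each $j$. The proper transform of the cycle has a neighborhood $P_\bd$, and $X_\bn$ is the complement of its interior.
\end{definition}

Equivalently, $X_\bn$ is obtained from $B_k$ by attaching two-handles along $d_j-n_j$ parallel copies of the meridian $m_j$ of the $j$-th sphere, for each $j$. Each $m_j$ lies in a torus fiber, and the framing is one less than that given by the fiber. The Euler characteristic is $e(X_\bn)=\ell^*-\ell+k$.

\begin{lemma}\label{realize}
The manifold $X_\bn$ is negative definite, has $b_1=1$, and carries the structure of a Stein filling of $(M,\xi)$.
\end{lemma}

\begin{proof}
The manifold $B_k$ is a Stein filling of the canonical structure on its boundary \cite{BO}. In the infinite cyclic cover of $\partial B_k$, consecutive meridians form bases of $H_1(T^2)$ and satisfy $m_{j-1}+m_{j+1}=n_jm_j$. So there is a monodromy-invariant linear function with value $a_j>0$ on $m_j$, and the $m_j$ turn monotonically through an invariant open half-plane. The Legendrian directions in the fibers sweep out the same half-plane. After reparametrizing the base circle, we may therefore assume that every $m_j$ is a linear Legendrian curve in its fiber.

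The contact framing of $m_j$ is the fiber framing, so the Stein structure extends over the handles. Legendrian surgery along such a curve takes a linear contact structure to a linear one \cite{DG}. By Lemma~\ref{linear}, the new boundary is $(M,\xi)$.

The class of the fibration $\partial B_k\to S^1$ extends over $B_k$ and over the handles, so $b_1(X_\bn)=1$ and $b_2^0(X_\bn)=b_1(M)-1=0$. Finally, $B_k\cup P_\bn$ has $b_1=1$, Euler characteristic $\ell$ and signature $-\ell$. It is thus negative definite, and so is $X_\bn$.
\end{proof}

\section{Stein fillings with $b_1=1$}\label{one}

This section is devoted to the following theorem.

\begin{theorem}\label{definite}
Every Stein filling $X$ of $(M,\xi)$ with $b_1(X)=1$ is orientation-preservingly diffeomorphic to $X_\bn$ for some null cycle $\bn\le\bd$.
\end{theorem}

\subsection{Two almost complex manifolds}
The Liouville completion $\widehat X$ contains the symplectization $\T_+/A$ as an open subset. We keep the notation $\lambda$ and $Z$ for its Liouville form and field. For $t>0$ put $X(t)=\widehat X\setminus\{u<t\}$, which is diffeomorphic to $X$.

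Since $b_1(X)=1$, the projection $\pi_1(M)\to\Z$ factors through $\pi_1(X)$. Let $\tX\supset\T_+$ and $\tX(t)$ be the corresponding infinite cyclic covers of $\widehat X$ and $X(t)$. We denote the deck transformation by $A$. On $\T_+$ define
\[
s=\tfrac12\log(y_1/y_2),\qquad\text{so that}\qquad s\circ A=s+\log\mu,\quad ds(Z)=0 .
\]

We fix some auxiliary data. First choose $c>0$ such that every point of $\T_+\cap\{u\le2\}$ satisfies $h_j<c$ for some $j$. The same then holds at every point of $\T\setminus\T_+$, as one sees by letting $j\to\pm\infty$. Next choose a closed semipositive $(1,1)$-form $\sigma$ on $\C P^1\times\C P^1$ that vanishes near $(0,0)$ and is positive outside the open bidisk of radius $e^{-2\pi c}$. Such a form is obtained by flattening a K\"ahler potential near its minimum. Finally choose $R>2$ so large that all the forms
\[
\sigma_j=(\chi_j,\chi_{j+1})^*\sigma
\]
vanish near $\T_+\cap\{u\ge R\}$, and that $h_j>c$ on this set for all $j$.

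\begin{lemma}\label{tame}
The function $s$ extends from $\{u\le R\}$ to $\tX$, with $s\circ A=s+\log\mu$, in such a way that the following holds. There is an almost complex structure $J$ on $\widehat X$, standard on $\{u\le R\}$, which is tamed by $d\lambda+\kappa\,ds\wedge\lambda$ for all $|\kappa|\le3/2$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is gradient-like for a Morse function $\psi$. Take an equivariant function $s_0$ on $\tX$ that equals $s$ near $\{u\le R\}$ and is locally constant near the zeros of $Z$. The function $ds_0(Z)$ on $\widehat X$ has compact support, on which $|ds_0(Z)|\le C\,d\psi(Z)$. Hence the variation of $s_0$ along trajectories of the Liouville flow $\Phi_t$ is uniformly bounded. Put
\[
s=\frac1\tau\int_0^\tau s_0\circ\Phi_t\,dt .
\]
This agrees with the original $s$ near $\{u\le R\}$, and $ds(Z)=(s_0\circ\Phi_\tau-s_0)/\tau$. For large $\tau$ we get $|ds(Z)|<1/2$. Then
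\[
(d\lambda+\kappa\,ds\wedge\lambda)^2=(1+\kappa\,ds(Z))\,d\lambda^2>0\qquad\text{for }|\kappa|\le3/2 .
\]

If the segment between two linear symplectic forms consists of symplectic forms, then the space of complex structures tamed by both is non-empty and contractible \cite[Section~2 and Appendix~A]{MNW}. It remains to check that the standard structure on $\T_+$ is tamed. In the orthonormal coframe $dx_a/y_a,\ dy_a/y_a$ one finds $d\lambda(v,Jv)=|v|^2$ and $|ds\wedge\lambda(v,Jv)|\le|v|^2/2$, which suffices.
\end{proof}

We now define
\[
V=\big(\overline\T\setminus(\T_+\cap\{u>R\})\big)\cup\tX(R).
\]
It is a connected almost complex manifold with an action of $A$. Let $\tY\subset V$ be the open set consisting of $\tX(R)$, the points with $y_1>0$, and the spheres $D_j$. Its quotient
\[
Y=\tY/A=X(1)\cup P_\bd
\]
is closed, and the chain $\bigcup D_j$ descends to a cycle $D\subset Y$. The manifold $Y$ is an Inoue--Hirzebruch surface in which a neighborhood of one of the two cycles has been replaced by $X$.

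We perturb $J$ in the interior of $X(R)$ so that every simple closed $J$-curve in $Y$ entering this interior is Fredholm regular \cite{MS}. Such a curve of genus $g$ satisfies
\begin{equation}\label{generic}
c_1+g-1\ge0 .
\end{equation}

\begin{lemma}\label{beta}
The form $\lambda$ extends from $X(1)$ to a $1$-form $\beta$ on $Y\setminus D$ such that $d\beta$ tames $J$. Outside $X(R)$ we have $\beta=p_1\,dx_1+p_2\,dx_2$, where $y\mapsto p$ is a diffeomorphism from $\{y_1>0\}$ onto the open positive quadrant and $p_1p_2$ is a decreasing function of $u$.
\end{lemma}

\begin{proof}
Choose $g\colon\R\to(0,\infty)$ with $g(u)=1/u$ for $u\ge1$, with $g'=-1/u^2$ for $|u|\ge1$, and with $g'<0<2+u^2g'$ everywhere. Put $p_1=(2-ug)/y_1$ and $p_2=y_1g$. Then $\beta$ is $A$-invariant, it equals $\lambda$ for $u\ge1$, and
\begin{equation}\label{dbeta}
d\beta=\frac{2+u^2g'}{y_1^2}\,dx_1\wedge dy_1-y_1^2g'\,dx_2\wedge dy_2+(ug)'\,\mathrm{Im}(dz_1\wedge dz_2).
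\end{equation}
The last term vanishes on complex lines, so $d\beta$ tames $J$. The product $p_1p_2=g(2-ug)$ has derivative $g'(2+u^2g')-((ug)')^2<0$, and it takes all positive values. Each level set of $u$ is mapped diffeomorphically onto a level set of $p_1p_2$.
\end{proof}

\subsection{A compactness criterion}
By a \textit{curve} in $V$ we mean the image of a connected Riemann surface under a proper, generically injective $J$-holomorphic map. Curves need not be compact. Areas are measured with a Hermitian metric that is $A$-invariant on $\tX(1)$. Put $W=\T_+\cap\{1\le u\le2\}$.

Let $\rho$ be a smooth positive function of $s$ with $|\rho'|\le\frac32\rho$, and let $\Gamma$ be a curve with $\int_{\Gamma\cap\tX(1)}\rho<\infty$. Then
\begin{equation}\label{stokes}
\int_{\Gamma\cap\tX(2)}\rho\ \le\ C\int_{\Gamma\cap W}\rho ,
\end{equation}
where $C$ is independent of $\rho$ and $\Gamma$. To see this, take a cutoff function $\eta(u)$ that is supported in $\tX(1)$ and equals one on $\tX(2)$. Stokes' theorem gives $\int_\Gamma d(\eta\rho\lambda)=0$; the integrability of $\rho$ allows us to cut off at large $|s|$. By Lemma~\ref{tame}, the form $d(\rho\lambda)=\rho\,(d\lambda+(\rho'/\rho)\,ds\wedge\lambda)$ is at least a fixed positive multiple of $\rho$ times the area form on $\Gamma$. The remaining term $\rho\,d\eta\wedge\lambda$ is supported in $W$, and \eqref{stokes} follows.

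Let $Q_j=\{|\chi_j|>e^{-2\pi c}\}$, an open subset of the toric part of $V$, and put $V_j=V\setminus Q_j$.

\begin{definition}[vertical and tempered curves]
A curve $\Gamma$ is \textit{$j$-vertical} if $\Gamma\subset V_j$. It is \textit{tempered} if $\int_{\Gamma\cap\tX(1)}e^{-3|s|/2}<\infty$.
\end{definition}

\begin{lemma}\label{compact}
A tempered $j$-vertical curve $\Gamma$ that meets only finitely many of the spheres $D_i$ and $D_i'$ is compact.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is not one of these spheres. Choose $m>j$ such that $\Gamma$ misses $D_i$ for all $i\ge m$. Put
\[
\Omega=\{y\in\R^2\mid y_1>0\text{ and }h_i(y)<c\text{ for some }i\}.
\]
This set is open, simply connected and $A$-invariant, and it contains $\{y_1>0,\ u\le2\}$. Over $\Omega$ the structure $J$ is standard.

\smallskip
\noindent\textit{Step 1. The Ronkin function} (compare \cite{PR}).
Over $\Omega$, average the current of integration on $\Gamma$ under the torus $\R^2/L$. The result is a closed positive invariant $(1,1)$-current. Its $dx_1\wedge dx_2$ coefficient is constant by closedness, and it is zero because $\Gamma$ misses the torus orbits near $D_m$. Hence the current is $\sum\partial_a\partial_b\phi\;dx_a\wedge dy_b$ for a locally convex function $\phi$ on $\Omega$. The measure $\Delta\phi$ is the push-forward of the Euclidean area of $\Gamma$.

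The function $\phi$ is affine over a connected invariant neighborhood of $\bigcup_{i\ge m}D_i$ that misses $\Gamma$. We normalize $\phi$ to be zero there. It then has two properties.
\begin{enumerate}
\item[(a)] On every ray in $\Omega$ with direction $w_i$, $i\ge m$, the function $\phi$ is convex and eventually zero. So it is non-negative and non-increasing.
\item[(b)] If $\Gamma$ misses the torus over $y$, then $d\phi_y(v)\in\Z$ for all $v\in L$.
\end{enumerate}
For (b), join $y$ by a path to the region where $\phi=0$. Up to sign, $d\phi_y(v)$ is the intersection number of $\Gamma$ with the product of this path and a circle of class $v$.

\smallskip
\noindent\textit{Step 2. The functions $\phi\circ A^n$ converge to a constant.}
Put $\phi_\infty=\inf_{t>0}\phi(t,0)\ge0$. Let $y\in\Omega$ and $h_i(y)<c$. The point $A^ny$ lies on the half-line $\{y_1>0,\ h_{i+n\ell}=h_i(y)\}$, which is contained in $\Omega$ and has direction $w_{i+n\ell}$. For fixed $t>0$, this half-line crosses $\{y_1=t\}$ at a point that tends to $(t,0)$ as $n\to\infty$. By (a), we have for large $n$
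\[
0\le\phi(A^ny)\le\phi(t,0)+o(1),
\]
locally uniformly in $y$. So every subsequence of $\phi\circ A^n$ has a further subsequence that converges locally uniformly. The limit is locally convex, at most $\phi_\infty$ on $\Omega$, and at least $\phi_\infty$ on the axis $y_2=0$. Having an interior maximum, it is the constant $\phi_\infty$.

\smallskip
\noindent\textit{Step 3. The part of $\Gamma$ outside $\tX(2)$.}
By Step 2, the area of $A^{-n}\Gamma$ over any compact subset of $\Omega$ tends to zero. By the monotonicity lemma, $A^{-n}\Gamma$ has no points over $\{1\le y_1\le\mu,\ |u|\le2\}$ for large $n$. Thus $\Gamma$ has no points over a region $\{y_1\ge t_0,\ |u|\le2\}$.

On this region $\phi$ is affine and tends to $\phi_\infty$ along the axis, so $\phi=\phi_\infty+\gamma y_2$. Since $y_2(L)$ is dense in $\R$, property (b) forces $\gamma=0$. On the ray from $(t,0)$ with direction $w_m$, where $t>t_0$, the function $\phi$ is now convex, initially constant and eventually zero. So it vanishes identically, and $\Gamma$ has no points over the open set swept out by these rays.

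Consequently the part of $\Gamma\cap\T$ with $y_2\le0$ lies over $\{h_j\ge c,\ h_m\le h_m(t_0,0)\}$. This is a translate of the cone spanned by $w_j$ and $w_m$, and its preimage is relatively compact in $\overline\T$. On the part of $\Gamma$ in $\T_+\cap\{u\le2\}$, the coordinate $y_1$ is bounded. The same argument applies with $z_1$ and $z_2$ interchanged. Hence $\Gamma\setminus\mathrm{int}\,\tX(2)$ is compact.

\smallskip
\noindent\textit{Step 4. The part of $\Gamma$ inside $\tX(2)$.}
Apply \eqref{stokes} to weights $\rho_n\le1$ that equal one for $|s|\le n$ and are constant multiples of $e^{-3|s|/2}$ for large $|s|$. This is allowed because $\Gamma$ is tempered. The right-hand side is bounded by Step 3, so $\Gamma\cap\tX(2)$ has finite area. Since $\tX(1)$ covers a compact manifold, the monotonicity lemma shows that $\Gamma\cap\tX(2)$ is compact.
\end{proof}

\subsection{Rulings}
Let $f_j\in H_2(V)$ be the class of a compact level set of $\chi_j$ in $Q_j$. An embedded $J$-holomorphic sphere in this class is called an \textit{$f_j$-sphere}. We have $f_j^2=0$, $c_1(f_j)=2$ and $f_j\cdot D_j=1$. Also $f_j\cdot\Gamma=0$ for every $j$-vertical curve $\Gamma$.

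By positivity of intersections, an $f_j$-sphere is either $j$-vertical or a level set in $Q_j$. For the same reason, a $j$-vertical curve that is not an $f_j$-sphere misses all $f_j$-spheres.

\begin{lemma}\label{area}
For fixed $j$, the $f_j$-spheres $S$ have uniformly bounded area in each compact subset of $V$, and the integrals $\int_{S\cap\tX(1)}e^{-3|s|/2}$ are uniformly bounded.
\end{lemma}

\begin{proof}
The forms $\sigma_i$ extend by zero to closed semipositive forms on $V$. The map $(\chi_i,\chi_{i+1})$ is an open embedding on each of the two toric charts belonging to $\pm(w_i,w_{i+1})$. By the choice of $c$, at each point outside the interior of $\tX(2)$ some $\sigma_i$ is therefore positive. The integral $\int_S\sigma_i$ depends only on $f_j$, so the area is bounded on compact sets in this region.

Computing on a level set of $\chi_j$, we find
\[
\int_S\sigma_i\le C\big(|\det(w_i,w_j)|+|\det(w_{i+1},w_j)|\big)\le C'\mu^{|i|/\ell}.
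\]
Since $A^*\sigma_{i+\ell}=\sigma_i$, the area of $S\cap W\cap\{n\le s\le n+1\}$ is at most $C''e^{|n|}$. Now apply \eqref{stokes} with $\rho=(\cosh s)^{-3/2}$. The right-hand side is bounded because $3/2>1$.
\end{proof}

By Lemma~\ref{area} and target-local Gromov compactness \cite{Fish}, every sequence of $j$-vertical $f_j$-spheres has a subsequence converging to a locally finite sum $T=\sum a_\Gamma\Gamma$ of curves with positive integer multiplicities. The convergence holds as currents and, for the supports, in the local Hausdorff sense. We call $T$ a \textit{$j$-limit}. Its components are $j$-vertical and tempered, and
\begin{equation}\label{pairing}
T\cdot\Delta=f_j\cdot\Delta\qquad\text{for every compact $2$-cycle }\Delta .
\end{equation}
We will use the following principle several times.

\smallskip
\noindent\textbf{(H)} \textit{If a $j$-vertical curve is not an $f_j$-sphere and meets a $j$-limit $T$, then it is a component of $T$.}
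\smallskip

\noindent Otherwise it would have an isolated, hence positive, intersection with $T$. This would persist for the approximating spheres, which the curve misses.

\begin{lemma}\label{dense}
The union $U$ of the $f_j$-spheres is dense in $V$.
\end{lemma}

\begin{proof}
The set $U$ is open, since an embedded $J$-holomorphic sphere of square zero lies in a local foliation by such spheres \cite{HLS}. We show that its frontier lies in a countable union of curves. A closed set of this kind is nowhere dense and does not disconnect $V$, so the lemma follows.

The frontier points in $Q_j$ lie on the two chains. Any other frontier point lies on a component $\Gamma$ of a $j$-limit $T$, and $\Gamma$ is not an $f_j$-sphere.

Suppose that $\Gamma$ meets the tail $\bigcup_{i>j}D_i$. Fix, independently of $\Gamma$, one $j$-limit $T'$ that meets this tail. By (H), $T'$ contains the whole tail, and by (H) again it contains $\Gamma$. So there are countably many such $\Gamma$. The same holds for the tail $\bigcup_{i<j}D_i'$.

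Suppose now that $\Gamma$ misses both tails. It is then compact by Lemma~\ref{compact}, and $T\cdot\Gamma=0$. If $\Gamma$ met no other component of $T$, the approximating spheres, being connected, would converge to a multiple of $\Gamma$. As $f_j\cdot D_j=1$, we would have $[\Gamma]=f_j$, and the adjunction formula would make $\Gamma$ an $f_j$-sphere. So $\Gamma$ meets another component, and $\Gamma^2<0$. A homology class of negative square contains at most one curve, so again there are countably many such $\Gamma$.
\end{proof}

By Lemma~\ref{dense} and (H), there is a $j$-limit $T_j$ containing the tail $\bigcup_{i>j}D_i$. Every $j$-vertical curve that meets this tail is a component of $T_j$.

\begin{lemma}\label{once}
Let $\Gamma$ be a $0$-vertical curve that is not one of the $D_i$ or $D_i'$. Then $\sum_i\Gamma\cdot D_i\le1$ and $\sum_i\Gamma\cdot D_i'\le1$. In particular, all components of $T_0$ are compact.
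\end{lemma}

\begin{proof}
Suppose that $\Gamma$ meets some $D_i$, and let $j\ge0$ be the smallest such index.

We claim that $\Gamma$ is $j$-vertical. For $j>0$ the set $V_0\cap\overline{Q_j}$ is compact, and $\chi_j$ has no pole on $\Gamma\cap\overline{Q_j}$. If $\Gamma$ met $Q_j$, the maximum principle would make it a compact level set of $\chi_j$. It would then meet $D_j'\subset Q_0$, which is impossible.

By Lemma~\ref{dense} and (H), $\Gamma$ is a component of some $j$-limit. The sphere $D_j$ is not $j$-vertical, so \eqref{pairing} gives $\Gamma\cdot D_j=1$. If $\Gamma$ met some $D_i$ with $i>j$, then both $\Gamma$ and $D_{j+1}$ would be components of $T_j$. This would give $T_j\cdot D_j\ge2$, contradicting \eqref{pairing}.

This proves the first inequality, and the second is symmetric. The last assertion follows from Lemma~\ref{compact}.
\end{proof}

\subsection{Exceptional spheres}
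Let $\mathcal E$ be the set of compact curves in $\tY$ other than the $D_j$. It is invariant under $A$.

\begin{lemma}\label{exceptional}
The members of $\mathcal E$ are pairwise disjoint embedded spheres of square $-1$, each meeting $\bigcup D_j$ in one transverse point. They form finitely many $A$-orbits. If $d_j-n_j$ denotes the number of those meeting $D_j$, then $\bn$ is a null cycle.
\end{lemma}

\begin{proof}
Extend $s$ continuously to a function $V_0\to[-\infty,\infty]$, with infinite values outside $\tX$. The set $\{s=0\}\subset V_0$ is compact, and $\{s>0\}\subset\tY$. Only finitely many components of $T_0$ meet $\{s=0\}$, and they are compact.

Let $K\subset\tY$ be compact. On its toric part $y_1\ge\epsilon$ and $y_2\ge-Cy_1$ for some $\epsilon,C>0$, so $h_0\circ A^n\to\infty$ uniformly there. Thus $A^nK$ lies in $V_0\cap\{s>0\}$ for large $n$, and it leaves every compact subset of $V$. It follows that, for large $n$, every component of $T_0$ meeting $A^nK$ is one of the $D_j$ or belongs to $\mathcal E$.

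Conversely, each $E\in\mathcal E$ meets some $D_j$, because of the exact taming form of Lemma~\ref{beta}. So $A^nE$ is a component of $T_0$ for large $n$, and $\sum_jE\cdot D_j=1$ by Lemma~\ref{once}.

Let $a_j>0$ and $a_E$ denote multiplicities in $T_0$. After translating $E$ far enough, the equation $T_0\cdot E=0$ reads
\begin{equation}\label{mult}
-a_E\,E^2=a_j+\sum_{E'\in\mathcal E\setminus\{E\}}a_{E'}\,E'\cdot E ,
\end{equation}
where $D_j$ is the sphere that $E$ meets. Hence $E^2<0$.

The curve $E$ enters the interior of $\tX(R)$, since otherwise $\chi_{j+1}$ would be a meromorphic function on $E$ with a pole and no zero. Its projection to $Y$ is simple, because $A^nE\ne E$ for $n\ne0$. Let $g$ be its genus and $\delta\ge0$ the contribution of its singularities to the adjunction formula. By \eqref{generic},
\[
E^2=c_1(E)+2g-2+2\delta\ge g-1+2\delta .
\]
So $E$ is an embedded sphere with $E^2=-1$.

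If two members $E,E'$ met, then after a translation \eqref{mult} would give both $a_E>a_{E'}$ and $a_{E'}>a_E$. So the members are disjoint. They project to disjoint $(-1)$-spheres in $Y$, of which there are at most $b_2(Y)$. For all large $j$, equation \eqref{mult} now gives $a_E=a_j$, and $T_0\cdot D_j=0$ becomes
\begin{equation}\label{recursion}
a_{j-1}+a_{j+1}=n_ja_j .
\end{equation}

It remains to show that the sequence $a_j$ is eventually $\ell$-periodic. Let $X^0\subset Y$ be the complement of an open regular neighborhood of the union of $D$ and the $(-1)$-spheres. Blowing down these spheres shows that $\partial X^0=-\partial P_\bn$. This is a torus bundle. One fiber $F$ is the small torus at the node $D_0\cap D_1$, and $H_1(F)$ is generated by the meridians of $D_0$ and $D_1$.

The class of the fibration $\partial X^0\to S^1$ is the restriction of the class in $H^1(Y;\Z)$ that defines $\tY$. So the fibration extends to a map $X^0\to S^1$, and a regular level set is a compact oriented $3$-manifold that has boundary $F$ and lifts to $\tY$. Some non-zero class of $H_1(F)$ bounds in this $3$-manifold. Capping off with meridian disks, we obtain a compact cycle $\Delta\subset\tY$ with
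\[
(\alpha,\alpha'):=(\Delta\cdot D_0,\ \Delta\cdot D_1)\ne(0,0)
\]
that misses the other $D_j$ and all members of $\mathcal E$. For large $n$ we have $A^n\Delta\subset V_0$, so
\[
\alpha\,a_{n\ell}+\alpha'a_{n\ell+1}=T_0\cdot A^n\Delta=f_0\cdot A^n\Delta=0 .
\]
Thus the positive integer vectors $(a_{n\ell},a_{n\ell+1})$ are proportional for large $n$. By \eqref{recursion}, each is obtained from the previous one by a fixed matrix in $SL(2;\Z)$. A positive rational eigenvalue of such a matrix equals one. So $a_j$ is eventually $\ell$-periodic, and $\bn$ is a null cycle.
\end{proof}

\subsection{Reduction to a simple elliptic link}
We keep the manifold $X^0$ of the last proof. Its boundary is $-\partial P_\bn\cong\partial B_k$. The surgery in the next proof is the inverse of Symington's almost toric blow-up \cite{Symington}.

\begin{lemma}\label{elliptic}
The manifold $X^0$ carries the structure of a minimal strong symplectic filling of a linear contact structure on $\partial B_k$.
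\end{lemma}

\begin{proof}
We work in $(Y\setminus D,d\beta)$. Near $D_j$, a sphere $E\in\mathcal E$ meeting $D_j$ is a graph $\chi_j=\mathrm{const}+O(|\chi_{j+1}|^{-1})$. The error term is exponentially small in $|y|$. By \eqref{dbeta}, the coefficients of $d\beta$ are bounded near this end of $E\setminus D$, and the density of $d\beta$ on $E$ is of order $|y|^{-2}$. So we can cut off the error term close to $D_j$, keeping the spheres disjoint and symplectic away from $D$.

The end of $E\setminus D$ now lies over a ray in the $y$-plane with direction $w_j$. It is a union of orbits of the circle action with Hamiltonian $H=-\langle p,w_j\rangle$. By Stokes' theorem, the value of $H$ on such an orbit is the area of the disk that the orbit bounds in $E\setminus D$. Hence $H$ is positive and has positive derivative along the ray.

For large $t$, the hyperbola $u=-t$ crosses each of these rays once, and rays of different directions are crossed at different points. At a crossing point, both $d(p_1p_2)$ and $dH$ are positive on the direction of the ray and on the Liouville field, which is radial in the $p$-plane. We may therefore bend the hyperbola near each crossing point so that it contains a short segment of a level set $\{H=H_0\}$, $H_0>0$, while it remains transverse to the Liouville field and still crosses each ray once. The bent hyperbola bounds a Liouville domain $X^*\subset Y\setminus D$. Removing neighborhoods of the disks $E\cap X^*$ from $X^*$ leaves a manifold diffeomorphic to $X^0$.

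Consider one segment, and suppose that $m$ disks end over it. Complete $H$ to integral linear coordinates $(H,G)$ on the $p$-plane, so that $\beta=H\,d\theta+G\,d\varphi$ in dual angle coordinates. Perform the symplectic cut over the open segment, that is, collapse the $\theta$-circles over it. This produces a symplectic annulus. The $m$ disks close up to symplectic spheres of square $-1$ and area $H_0$, each meeting the annulus orthogonally in one point.

Blow down these spheres. The area of the annulus increases by $mH_0$, and its normal Euler number relative to the ends increases by $m$. By the symplectic neighborhood theorem, applied relative to the ends, the new annulus again has a toric neighborhood. Its action-angle coordinates equal $(H,G,\theta,\varphi)$ at the end where $G$ is smaller, and equal
\[
(H,\ G+mH,\ \theta-m\varphi,\ \varphi)
\]
at the other end. This change of coordinates preserves $H\,d\theta+G\,d\varphi$. So $\beta$ extends from the two ends to a torus-invariant Liouville form on the neighborhood minus the annulus. Its Liouville field is transverse to the level sets of $H$ near $H_0$.

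Do this for every segment, and then push the whole boundary slightly inward along the Liouville field. The result is a strong filling of a linear contact structure, and it is diffeomorphic to $X^0$. Blowing down does not change the symplectic area of cycles that miss the exceptional spheres. So the symplectic form vanishes on $H_2(X^0)$, and the filling is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{definite}]
By Lemmas~\ref{elliptic} and~\ref{linear}, $X^0$ is a minimal strong filling of the link of a simple elliptic singularity of degree $k$. By Ohta and Ono \cite{OO03}, such a filling is diffeomorphic to $B_k$ or to a Milnor fiber. Milnor fibers have $b_1=0$ \cite{GS}, whereas $b_1(X^0)>0$ because the fibration of $\partial X^0$ extends to a map $X^0\to S^1$. Hence $X^0\cong B_k$. The diffeomorphism preserves orientation, since $\partial B_k$ has no orientation-reversing diffeomorphism.

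Blowing down the $(-1)$-spheres of Lemma~\ref{exceptional} thus turns $Y$ into $B_k\cup P_\bn$, and turns $D$ into the cycle of $P_\bn$. As $X$ is the complement of a regular neighborhood of $D$ in $Y$, we obtain $X\cong X_\bn$.
\end{proof}

\section{Stein fillings with $b_1=0$}\label{zero}

The curve $\Lambda=\{x_1=x_2=0\}\subset M$ is a Legendrian section of the torus bundle. Let $(M',\xi')$ be the result of Legendrian surgery along $\Lambda$. For a filling $X$ of $(M,\xi)$, let $X'$ be the filling of $(M',\xi')$ obtained by attaching the corresponding Weinstein handle.

\begin{lemma}\label{rank}
The manifold $M'$ is a rational homology sphere. Its reduced Floer homology has total rank one and is supported in a self-conjugate spin$^c$ structure.
\end{lemma}

\begin{proof}
The eigenlines of $A$ define a framing of $\Lambda$. Surgery with this framing gives an open book whose page is a once-punctured torus and whose monodromy $\phi$ has fractional Dehn twist coefficient zero. As $\mathrm{tr}\,A>2$, the map $\phi$ is conjugate to a word $xy^{-a_1}\cdots xy^{-a_n}$ in the two standard Dehn twists, with $a_i\ge0$ not all zero.

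Along $\Lambda$, the line in which $\xi$ meets the fiber is never an eigenline. So the above framing is the contact framing, and $M'$ is the open book whose monodromy differs from $\phi$ by one boundary twist. Baldwin \cite[Sections~3, 4 and~6]{Baldwin} computed $HF^+$ of these rational homology spheres. Up to a shift of grading, it agrees in one self-conjugate spin$^c$ structure with that of a $\pm1$-surgery on the figure-eight knot, whose reduced part has rank one. In all other spin$^c$ structures it agrees with that of $S^3$.
\end{proof}

We use the following result; the Heegaard and monopole Floer groups are identified as in \cite{Lin}.

\begin{theorem}[Lin {\cite[Theorem~1 and its proof]{Lin}}]\label{Lin}
Let $(M',\xi')$ be a contact rational homology sphere. Suppose that the spin$^c$ structure of $\xi'$ is self-conjugate and that the reduced Floer homology in it has rank one. Then every Stein filling that is not negative definite has self-conjugate canonical spin$^c$ structure and $b_2^+\in\{1,2\}$.
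\end{theorem}

\begin{theorem}\label{betti}
A Stein filling $X$ of $(M,\xi)$ with $b_1(X)=0$ satisfies
\[
c_1(X)=0,\qquad (b_2^+,b_2^0,b_2^-)=(1,\,1,\,9+\ell^*-\ell),\qquad e(X)=12+\ell^*-\ell .
\]
\end{theorem}

\begin{proof}
The radical of the rational intersection form of $X$ is one-dimensional, spanned by the torus fiber of $M$. The new handle contributes a class that pairs non-trivially with this fiber. Hence $b_2^\pm(X')=b_2^\pm(X)+1$.

Since $b_2^+(X')>0$, the reduced Floer homology of $M'$ is non-zero in the spin$^c$ structure of $\xi'$ (see the introduction of \cite{Lin}). By Lemma~\ref{rank}, Theorem~\ref{Lin} applies. So $c_1(X')=0$ and $b_2^+(X')\in\{1,2\}$.

We compare $X$ with the minimal resolution $N$. As $\Lambda$ has infinite order in $H_1(N)$, we have $H_2(N';\Q)=H_2(N;\Q)$. Thus $N'$ has $e=\ell^*+1$, signature $-\ell^*$ and $c_1^2=-\ell$. Close up $X'$ and $N'$ by the same symplectic cap \cite{EH}. On a closed almost complex $4$-manifold, $e+\mathrm{sign}$ is divisible by $4$. Therefore $1+2b_2^+(X')\equiv1\pmod 4$, which gives $b_2^+(X')=2$.

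The number $c_1^2-2e-3\,\mathrm{sign}$ depends only on the contact boundary \cite{Gompf}. It equals $b_2^-(X')-12$ for $X'$ and $\ell^*-\ell-2$ for $N'$. So $b_2^-(X')=10+\ell^*-\ell$, and the theorem follows.
\end{proof}

\begin{lemma}\label{group}
For $X$ as in Theorem~\ref{betti}, the group $\pi_1(X)$ is a quotient of the finite group $L/(A-1)L$. If $\ell\le6$, it is trivial.
\end{lemma}

\begin{proof}
Let $G_0$ be the image of $L$ in $\pi_1(X)$. The quotient $\pi_1(X)/G_0$ is cyclic, of finite order $m$ because $b_1(X)=0$. The cover of $X$ with group $G_0$ is a Stein filling of the cusp link defined by $(L,A^m)$, whose invariants are $m\ell$ and $m\ell^*$. It has $b_1=0$, since $L$ maps to torsion in the first homology of that link. Theorem~\ref{betti} gives
\[
m(12+\ell^*-\ell)=12+m(\ell^*-\ell),
\]
so $m=1$. Thus $\pi_1(X)=G_0$ is abelian, and it is a quotient of $L/(A-1)L$.

Suppose that $\pi_1(X)$ maps onto $\Z/p$ for a prime $p$, and let $L_1\subset L$ be the kernel of the composite. The corresponding cover of $X$ is a Stein filling with $b_1=0$ of the cusp link defined by $(L_1,A)$. The invariants $\ell_1,\ell_1^*$ of that cusp therefore satisfy
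\begin{equation}\label{cover}
\ell_1^*-\ell_1=p(\ell^*-\ell)+12(p-1).
\end{equation}

The number $\ell^*-\ell$ equals $-D^2$ minus the number of components of $D$, and this expression is unchanged when a node is blown up. So we may compute $\ell_1^*-\ell_1$ from the toric surface for $L_1$ with the rays $\R_{\ge0}w_j$, after resolving its singularities. This surface maps to the one for $L$ with degree $p$, and with ramification index $1/t_j\in\{1,p\}$ over $D_j$. Modulo $A$, its reduced boundary cycle $\bar D$ is the pull-back of $\sum t_jD_j$. Hence
\[
-\bar D^2=p\sum(d_j-2)t_j^2+p\sum(t_j-t_{j+1})^2\le p\ell^*+p\sum(t_j-t_{j+1})^2 .
\]

Since $w_j$ and $w_{j+1}$ generate $L$, we cannot have $t_j=t_{j+1}=1$. A node with $t_j\ne t_{j+1}$ is a smooth point of the surface, and it contributes $(p-1)^2/p$ to the last term. A node with $t_j=t_{j+1}=1/p$ is a cyclic quotient singularity of order $p$. Let $C_i$ be the curves of its minimal resolution, with $C_i^2=-b_i$. The reduced total transform of $\bar D$ differs from its pull-back by $\sum\delta_iC_i$ with $0\le\delta_i<1$. So resolving this point raises $-\bar D^2$ by $\sum\delta_i(b_i-2)\le p-2$.

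Each of the $\ell$ nodes thus contributes less than $p-1$, and the resolved cycle has at least $\ell$ components. Therefore $\ell_1^*-\ell_1<p\ell^*+(p-2)\ell$. Together with \eqref{cover}, this gives $\ell>6$.
\end{proof}

\begin{lemma}\label{homeo}
If $\ell\le6$, any two Stein fillings $X_1,X_2$ of $(M,\xi)$ with $b_1=0$ are homeomorphic.
\end{lemma}

\begin{proof}
Both are simply connected, and $c_1(X_i')=0$. So $X_i'$ has a unique spin structure, and its restriction to $M'$ induces the spin$^c$ structure of $\xi'$. As $b_1(M')=0$, this determines the spin structure on $M'$. The trace of the surgery is obtained from $M'$ by attaching a two-handle, so the spin structure on the trace is determined as well. Hence $X_1$ and $X_2$ induce the same spin structure on $M$.

Choose a class in $H_2(X_i,M)$ with boundary $[\Lambda]$, and let $K_i\subset H_2(X_i)$ be its annihilator. Then $H_2(X_i)=\Z[F]\oplus K_i$, where $F$ is the fiber of $M$. The lattice $K_i$ is even, of signature $(1,9+\ell^*-\ell)$, and has rank at least five. The boundary map identifies its discriminant quadratic form with the quadratic linking form of the spin manifold $M$. This form lives on $L/(A-1)L$, which is generated by two elements.

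By Nikulin \cite[Corollary~1.9.4, Theorem~1.14.2]{Nikulin}, an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least two is determined by its signature and discriminant form. Moreover, every isometry of that form lifts to the lattice. So there is an isometry $K_1\to K_2$ inducing the identity on $L/(A-1)L$. Extend it by $[F]\mapsto[F]$. Together with the identity of $M$, it gives an isomorphism between the homology exact sequences of the pairs $(X_i,M)$.

By Boyer \cite[Theorem~0.7, Proposition~0.8]{Boyer}, such a compatible pair between simply connected smooth spin $4$-manifolds is induced by a homeomorphism, provided that $X_1\cup_M-X_2$ is spin. This holds by the first paragraph.
\end{proof}

\section{Main Theorem}\label{section: main}

\begin{theorem}\label{main}
Let $(M,\xi)$ be the link of a cusp singularity with dual cycle $\bd=(d_1,\dots,d_\ell)$, and let $\ell^*=\sum(d_j-2)$.
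\begin{enumerate}
\item Up to orientation-preserving diffeomorphism, the negative definite Stein fillings of $(M,\xi)$ are exactly the manifolds $X_\bn$, where $\bn$ runs over the finitely many null cycles with $\bn\le\bd$.
\item Every other Stein filling has $c_1=0$ and $(b_2^+,b_2^0,b_2^-)=(1,1,9+\ell^*-\ell)$, and its fundamental group is a quotient of the torsion subgroup of $H_1(M)$. If $\ell\le6$, these fillings are simply connected and pairwise homeomorphic.
\end{enumerate}
In particular, $(M,\xi)$ has only finitely many Stein fillings up to homotopy equivalence.
\end{theorem}

\begin{proof}
A Stein filling has $b_1=1$ or $b_1=0$. The first case is described by Theorem~\ref{definite} and Lemma~\ref{realize}. The second is described by Theorem~\ref{betti} and Lemmas~\ref{group} and~\ref{homeo}.

It remains to see that the fillings in (2) have finitely many homotopy types. Such a filling $X$ is homotopy equivalent to a finite $2$-complex, and there are finitely many possibilities for $G=\pi_1(X)$. By \cite{MW}, its homotopy type is determined by $G$, the $\Z G$-module $\pi_2(X)$ and the $k$-invariant in $H^3(G;\pi_2(X))$. The group $\pi_2(X)$ is free abelian of rank $|G|\,e(X)-1$, so the Jordan--Zassenhaus theorem leaves finitely many possibilities for the module. For each of them, $H^3(G;\pi_2(X))$ is finite.
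\end{proof}

\begin{remark}
The minimal resolution is diffeomorphic to a Stein filling \cite{BO}, and it has Euler characteristic $\ell^*$. Since $e(X_\bn)=\ell^*-\ell+k$, it is $X_{(2,\dots,2)}$. Different null cycles can give diffeomorphic manifolds, for example when they are related by a rotational symmetry of $\bd$.
\end{remark}

Since $b_2^-\ge0$, case (2) does not occur when Wahl's inequality fails.

\begin{cor}
If $\ell>\ell^*+9$, then the Stein fillings of $(M,\xi)$ are, up to diffeomorphism, exactly the manifolds $X_\bn$ with $\bn\le\bd$. All of them are negative definite.
\end{cor}

For example, suppose that the minimal resolution is a single nodal curve of self-intersection at most $-11$. Then $\ell^*=1$ and $\ell\ge11$. As $\bd$ is not a null cycle, we have $e(X_\bn)\ge1$, which forces $k=\ell$. So this link has exactly one Stein filling up to diffeomorphism, although it has infinitely many minimal strong fillings by \cite{KO}.

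Finally, a hypersurface cusp has $\ell\le3$, and its Milnor fiber is a Stein filling with $b_1=0$. This gives a counterpart of the theorems of Ohta and Ono for the unimodal cusps.

\begin{cor}
Every Stein filling of the link of $T_{pqr}$ is either homeomorphic to the Milnor fiber or diffeomorphic to $X_\bn$ for one of the null cycles $\bn\le\bd$ of Table~\ref{table}. In particular, for each $r\ge7$ the link of $T_{2,3,r}$ has exactly two Stein fillings up to homeomorphism, namely the minimal resolution and the Milnor fiber.
\end{cor}

\end{document}
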